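\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,indentfirst}
\newtheorem{prop}{Proposition}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\diag}{\mathrm{diag}}

\title{\Large\bfseries Tree-Level Gauge Mediation and the Froggatt-Nielsen\\
Mechanism with Degenerate Heavy Sfermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A single gauged U(1) which explains the fermion masses and mediates
supersymmetry breaking is expected to split the first two generations of
sfermions, in conflict with kaon mixing unless they weigh about 1000 TeV. We
construct a renormalizable, anomaly-free model in which this splitting does
not arise. One small parameter generates the hierarchy of all three
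generations, while the first two ten-plets carry equal charges. We determine
the vacuum, and prove a sharp bound on the tree-level flavor violation in
terms of the fermion masses. Loop estimates allow an effective supersymmetric
spectrum with the heavy sfermions near 30 TeV.
\end{abstract}

\section{}

Gauge mediation of supersymmetry (SUSY) breaking (GMSB) \cite{gmsb} gives
flavor-blind sfermion masses through loops. A heavy U(1) vector superfield can
add masses at tree level \cite{tree}. Zhang and Zhang \cite{ZZ} identified
this U(1) with the flavor symmetry of the Froggatt-Nielsen (FN) mechanism
\cite{FN}. The lightest fermions then have the heaviest partners, as in
effective SUSY \cite{effective}. However, their charges $(4,2,0)$ for the
SU(5) ten-plets make the first two tree-level squared masses differ by a factor
of two. The Cabibbo rotation turns this into an off-diagonal entry at the ten
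percent level, in either the up or the down sector. The difficulty is
considered general, since the D-term masses follow the exponents of the Yukawa
couplings \cite{DPS}. Dudas et al.\ \cite{DGPZ} conclude that a single U(1)
requires the first two squark generations at $O(1000)$ TeV.

Here we show that a single U(1) can do much better. We give a renormalizable,
anomaly-free model whose flavor hierarchy comes from one small parameter $\eps$,
with generic couplings. The flavons themselves break SUSY. At the minimum of
their potential the ten-plets have the Yukawa texture of the charges $(4,2,0)$,
although the charges of the light states are $(2,2,0)$ up to $O(\eps^2)$. The
tree-level doublet squark masses satisfy
\begin{equation}\label{main}
\frac{|(m_Q^2)_{ij}|}{m_0^2}\le\frac{\kappa^2-1}{2}\,\frac{m_im_j}{m_b^2}
\qquad(i\ne j).
\end{equation}
Here $m_0$ is the heavy sfermion mass and $m_i$ are the down-type quark masses.
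The constant $\kappa$ is the ratio of the largest to the smallest singular
value of the fundamental, non-hierarchical down Yukawa matrix. The observed
fermions can be fitted with $\kappa=5$, for which the 1-2 entry is at most
$2.4\times10^{-4}$.

Earlier work obtains degeneracy in two ways. One is to give the first two
generations equal U(1) charges \cite{DP,HKN,HM}. The closest model of this kind
is that of Hardy and March-Russell \cite{HM}, which also combines tree-level and
ordinary gauge mediation. There the hierarchy between the first two generations
is explicitly left to other physics. The second way is a non-abelian flavor
group \cite{U2,CMT,DGPZ}. Without degeneracy, one may use alignment by several
U(1) factors \cite{NS}, or combine decoupling with special textures as in the
single-U(1) model of \cite{fng}. To our knowledge, no earlier model obtains
both the degenerate D-term masses and the 1-2 fermion hierarchy from one U(1).

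We borrow several ingredients. An FN parameter of the inverted form, a mass
divided by a vacuum expectation value (VEV), is used in \cite{STZ}. Hierarchies
can be fixed by the choice of vector-like fields \cite{FKR,chains}. The effect
of heavy gauge and matter fields on soft masses is studied in \cite{KMY,tree},
and the lifting of runaway directions by D-terms in \cite{runaway}.

Section 2 defines the model. In Section 3 we find its vacuum and the soft
masses, and in Section 4 we prove (\ref{main}). The propositions in these
sections are tree-level results. Section 5 estimates the spectrum and the loop
effects, and Section 6 is a summary.

\section{}

We work in global SUSY, with the gauge group of the Standard Model (SM) times
U(1)$_{FN}$ and a Fayet-Iliopoulos term $\xi>0$. The chiral superfields are
listed in Table \ref{fields}. Apart from the Higgs doublets they form complete
SU(5) multiplets.

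\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Fields & SU(5) & U(1)$_{FN}$ & $R$\\
\hline\hline
$\Psi_{1,2,3}$ & $10$ & $0$ & $1/2$\\
$T_{1,2}$ & $10$ & $2$ & $1/2$\\
$\bar T_1,\ \bar T_2$ & $\overline{10}$ & $-1,\ -2$ & $3/2$\\
$(\bar d,L)_{1,2,3}$ & $\bar5$ & $0$ & $1/2$\\
$H_u,\ H_d$ & doublets & $0$ & $1$\\
\hline
$N_1,\ N_2,\ \bar N_1,\ \bar N_2$ & $1$ & $1,\ 2,\ -1,\ -2$ & $0$\\
$X_1,\ X_2,\ N'$ & $1$ & $0,\ 0,\ 3$ & $2$\\
\hline
$\Phi_1,\ \Phi_2$ & $5$ & $-1,\ 0$ & $0,\ 0$\\
$\bar\Phi_1,\ \bar\Phi_2$ & $\bar5$ & $-2,\ 0$ & $0,\ 2$\\
$S_1$ (four copies), $S_2,\ S_{-4}$ & $1$ & $1,\ 2,\ -4$ & $1$\\
\hline
\end{tabular}
\caption{The chiral superfields and their charges.\label{fields}}
\end{table}

All gauge anomalies cancel without a Green-Schwarz term. The mixed anomaly with
SU(5) is proportional to $3(4-1-2)+(-1-2)=0$. Adding in turn the ten-plets, the
$\Phi$'s, $N'$ and the $S$'s, the sum of the charges is $10-15+3+2=0$ and the
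sum of their cubes is $70-45+27-52=0$.

We impose the R-symmetry of Table \ref{fields} and a conserved number carried
by the messengers $\Phi,\bar\Phi$. The superpotential is the sum of
\begin{align}
W_N&=\sum_{b,c=1}^2\lambda_{cb}X_c\,(N_b\bar N_b-\mu_b^2)
      +\lambda'N'\bar N_1\bar N_2,\label{WN}\\
W_T&=\bar T_1\,(N_1\rho_1\Psi+\bar N_1\,k\,T)
      +\bar T_2\,(N_2\rho_2\Psi+\mu_T\,T),\label{WT}\\
W_Y&=H_u\Psi_Q^Ty_u\Psi_u+H_d\Psi_Q^Ty_d\,\bar d+H_d\Psi_e^Ty_eL
      +\mu_HH_uH_d,\label{WY}\\
W_\Phi&=h'N'\Phi_1\bar\Phi_1+h_1N_1\Phi_1\bar\Phi_2
      +\mu_\Phi\Phi_2\bar\Phi_2+h_2N_2\Phi_2\bar\Phi_1,\label{WPhi}
\end{align}
and of the terms $\bar N_2S_1S_1$ and $N_2S_2S_{-4}$, which make the $S$'s
heavy. This includes every allowed renormalizable term. The only addition is the
coupling $h_2$, which breaks the R-symmetry and is therefore naturally small.

In (\ref{WT}), $\rho_1$ and $\rho_2$ are the rows of a $2\times3$ matrix $\rho$,
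while $k$ and $\mu_T$ are rows with two entries. There is one copy of
(\ref{WT}) for each of the components $Q,\bar u,\bar e$, and we do not impose
SU(5) relations on their couplings. None of the matrices is assumed to have any
structure. The masses $\mu_1,\mu_2,\mu_T,\mu_\Phi$ are of a common order $M$,
and the small parameter is
\begin{equation}
\eps=\frac Mv,\qquad v\equiv\frac{\sqrt\xi}{2}.
\end{equation}
We have in mind $\eps\approx0.05$, the square of the Cabibbo angle. The neutral
five-plets correspond to the case $s=0$ of \cite{ZZ}, except that the first one
is now neutral as well.

\section{}

The scalar potential is
\begin{equation}
V=\sum_i|F_i|^2+\frac{\D^2}{2g^2},\qquad
\D=g^2\Big(\sum_iq_i|\phi_i|^2-\xi\Big),
\end{equation}
so a scalar of charge $q$ receives the squared mass $q\D$. We first minimize $V$
in the seven singlets of (\ref{WN}), with all other fields set to zero. We write
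$F\equiv F_{N'}$, so that $|F|=|\lambda'\bar N_1\bar N_2|$.

\begin{prop}\label{vac}
Fix the couplings, with $\det\lambda,\lambda',\mu_1,\mu_2\neq0$, and let $\xi$
be large enough. Then $V$ attains its infimum. At every global minimum
\begin{equation}\label{exact}
X_c=N'=0,\qquad F_{N_b}=F_{\bar N_b}=0,\qquad
\D=\frac{3|F|^2}{|N_1|^2+4|N_2|^2+|\bar N_1|^2+4|\bar N_2|^2}>0,
\end{equation}
and, up to relative corrections $O(\eps)$,
\begin{equation}\label{vev}
|N_1|^2=2v^2,\qquad|N_2|^2=v^2,\qquad\bar N_b=\frac{\mu_b^2}{N_b}.
\end{equation}
\end{prop}

\begin{proof}
Use units with $M=1$, and let $V_*=8|\lambda'|^2|\mu_1\mu_2|^4/\xi^2$. Choose a
point with $X_c=N'=0$, $N_b\bar N_b=\mu_b^2$, $|N_1|^2=2|N_2|^2$ and $\D=0$. It
has $|N_1|^2>\xi/2$, and hence $V<V_*$. It is therefore enough to study the set
$V\le V_*$.

On this set $N_b\bar N_b-\mu_b^2$, $\bar N_1\bar N_2$ and $\D$ are all
$O(1/\xi)$. The first two facts give $|N_1|\ge c_0\xi|\bar N_2|$ and
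$|N_2|\ge c_0\xi|\bar N_1|$ for a constant $c_0>0$. The third then gives
\[
c_0^2\xi^2\big(|\bar N_1|^2+|\bar N_2|^2\big)\le|N_1|^2+2|N_2|^2
\le\xi+2\big(|\bar N_1|^2+|\bar N_2|^2\big)+O(1/\xi).
\]
Thus $|\bar N_b|^2=O(1/\xi)$, and $|N_1|^2+2|N_2|^2+3|N'|^2=\xi+O(1/\xi)$.
Moreover,
\[
|F|^2=\frac{V_*\,\xi^2\,\big(1+O(1/\xi)\big)}
{(|N_1|^2+2|N_2|^2)^2-(|N_1|^2-2|N_2|^2)^2}.
\]
The condition $|F|^2\le V_*$ forces $|N'|^2=O(1)$ and
$|N_1|^2-2|N_2|^2=O(\sqrt\xi)$, which proves (\ref{vev}). The same formula
gives $|F|^2\ge V_*(1-O(1/\xi))$, and so
\[
V_1\equiv\sum_b\big(|F_{N_b}|^2+|F_{\bar N_b}|^2\big)=O(V_*/\xi).
\]
Since $\lambda$ is invertible, the bound on $F_{\bar N_b}$ also bounds $X_c$.
The set is thus compact, and the minimum exists.

We now make two variations at the minimum. Under
$\phi_i\to e^{q_it}\phi_i$ with real $t$, gauge invariance gives
$F_i\to e^{-q_it}F_i$. Stationarity implies
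\[
\D\sum_iq_i^2|\phi_i|^2=\sum_iq_i|F_i|^2\ge3|F|^2-2V_1>0 .
\]
Next, rescale $X_c$ and $N'$ by a common real factor. Stationarity implies
$V_1+3\D|N'|^2=0$. As $\D>0$, both $V_1$ and $N'$ vanish. Then
$F_{\bar N_b}=0$ gives $X_c=0$, and the last display reduces to (\ref{exact}).
\end{proof}

The essential feature of (\ref{vev}) is that two flavons of different charges
have comparable VEVs. The mass of a scalar of charge 2 is $m_0$, where
\begin{equation}\label{m0}
m_0^2\equiv2\D,\qquad
m_0\simeq\frac{|F|}{v}\simeq\frac{|\lambda'\mu_1^2\mu_2^2|}{\sqrt2\,v^3}
\sim\eps^4v .
\end{equation}
The scalars of negative charge in $\bar T_b$ and $S_{-4}$ have supersymmetric
masses of order $v\gg m_0$, so they are not tachyonic. The light fields feel
this vacuum in four ways.

\medskip
(1) The ten-plets obtain their Yukawa hierarchy and their tree-level masses from
(\ref{WT}). For each of $Q,\bar u,\bar e$, the three light superfields span the
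kernel of the $2\times5$ mass matrix $\M$ acting on $(\Psi,T)$. Let the columns
of a $5\times3$ matrix $B$ be an orthonormal basis of this kernel, and let $E$
be the $3\times3$ block of $B$ along $\Psi$.

\begin{prop}\label{light}
Let $\rho$ have rank two, and let $k$ and $\mu_T$ be linearly independent. Then
$E$ has singular values $(\eps_1,\eps_2,1)$, with $\eps_1$ of order $\eps^2$ and
$\eps_2$ of order $\eps$. The Yukawa matrices of the light fields are
\begin{equation}\label{Y}
Y_u=E_Q^Ty_uE_u,\qquad Y_d=E_Q^Ty_d,\qquad Y_e=E_e^Ty_e .
\end{equation}
There are no tree-level A-terms. Up to corrections $O(m_0^4/v^2)$, the
tree-level sfermion masses are
\begin{equation}\label{soft}
m_f^2=m_0^2\,\big(1-E_f^\dagger E_f\big),\qquad f=Q,\bar u,\bar e .
\end{equation}
\end{prop}

\begin{proof}
The kernel is defined by $\rho\Psi+KT=0$, where $K$ has the rows
$(\bar N_1/N_1)k$ and $\mu_T/N_2$. By (\ref{vev}), $K=\diag(\eps^2,\eps)\,r$
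with $r$ an invertible matrix of order one. Let
$C=\rho^\dagger(\rho\rho^\dagger)^{-1}K$, with singular values $c_1\le c_2$.
Writing $s_{\min}$ and $s_{\max}$ for the extreme singular values of a matrix,
the standard inequalities for products give
\[
\frac{s_{\min}(r)}{s_{\max}(\rho)}\le\frac{c_1}{\eps^2},\ \frac{c_2}{\eps}
\le\frac{s_{\max}(r)}{s_{\min}(\rho)} .
\]
Choose orthonormal vectors $t_\alpha$ and $\psi_\alpha$ with
$Ct_\alpha=-c_\alpha\psi_\alpha$, and a unit vector $\psi_3$ with
$\rho\psi_3=0$. The range of $C$ is orthogonal to $\psi_3$. Hence the vectors
$(c_\alpha\psi_\alpha,t_\alpha)/\sqrt{1+c_\alpha^2}$ and $(\psi_3,0)$ form an
orthonormal basis of the kernel. In this basis
\begin{equation}\label{E}
E=(\eps_1\psi_1,\ \eps_2\psi_2,\ \psi_3),\qquad
\eps_\alpha=c_\alpha/\sqrt{1+c_\alpha^2}.
\end{equation}
Only $\Psi$ appears in (\ref{WY}), which gives (\ref{Y}).

By (\ref{exact}), no field in $\M$ has an F-term. There are thus no holomorphic
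soft terms, and the scalar mass matrix of $(\Psi,T)$ is exactly
$\M^\dagger\M+m_0^2P_T$, with $P_T$ the projector on $T$. First-order
perturbation theory on the kernel gives
$m_0^2B^\dagger P_TB=m_0^2(1-E^\dagger E)$. The nonzero singular values of $\M$
are of order $v$, which fixes the size of the next term.
\end{proof}

In the basis (\ref{E}), each ten-plet index of a Yukawa matrix carries a factor
$(\eps_1,\eps_2,1)$. The remaining coefficients are unitary rotations of
$y_{u,d,e}$. This is the FN texture of the charges $(4,2,0)$ with expansion
parameter $\sqrt\eps$. For generic couplings it gives
\begin{gather*}
m_u:m_c:m_t\sim\eps^4:\eps^2:1,\qquad
m_d:m_s:m_b\sim m_e:m_\mu:m_\tau\sim\eps^2:\eps:1,\\
V_{us}\sim V_{cb}\sim\eps,\qquad V_{ub}\sim\eps^2 .
\end{gather*}
The eigenvalues of (\ref{soft}) are $m_0^2(1-\eps_1^2)$, $m_0^2(1-\eps_2^2)$
and exactly zero. The first two generations are heavy, and degenerate up to
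$O(\eps^2)$. Given also any $E$ of the form (\ref{E}), we can realize it by
taking $\rho_\alpha=\psi_\alpha^\dagger$ and $K=-\diag(c_1,c_2)$.

\medskip
(2) The gauginos obtain masses from the messengers. Their mass matrix in
(\ref{WPhi}) has the determinant $h'\mu_\Phi N'-h_1h_2N_1N_2$. At leading order
in $F$, the determinant formula of \cite{CFS} gives
\begin{equation}\label{gaugino}
M_a=\frac{\alpha_a}{4\pi}\Lambda,\qquad
\Lambda=\left|\frac{h'\mu_\Phi F}{h_1h_2N_1N_2}\right|
\simeq\left|\frac{h'\mu_\Phi}{\sqrt2\,h_1h_2v}\right|m_0 .
\end{equation}
A small R-breaking coupling $h_2$ thus makes $\Lambda\gg m_0$, which offsets the
loop factor. The lighter messenger pair has mass $M_\Phi\simeq|h_2|v$. We
require $\Lambda\ll M_\Phi$, so that its scalars are not tachyonic.

\medskip
(3) All sfermions and the Higgs doublets obtain the flavor-blind two-loop masses
of minimal GMSB \cite{gmsb},
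\begin{equation}\label{two}
\tilde m^2=2\sum_aC_aM_a^2,
\end{equation}
where $C_a$ are the quadratic Casimirs. These are the leading masses of the
third ten-plet and of the five-plets.

\medskip
(4) The heavy ten-plets give one-loop corrections, which turn out to dominate
the flavor violation of the five-plets. Let a light field $\phi$ couple to
$\Psi$ and a Higgs doublet through a matrix $y$, and put
$A=\diag(N_1,N_2)\rho$. The potential contains $|A^T\bar T+y\phi H|^2$. At
leading order in $\eps$, SUSY is broken in this loop only by the squared masses
$-\D\bar q$ of $\bar T$, where $\bar q=\diag(1,2)$. Expanding the loop of
$\bar T$ and $H$ to first order in $\D$ gives
\begin{equation}
\delta m_\phi^2=-\frac{n\D}{16\pi^2}\,y^\dagger\left[\int_0^\infty\!du\,
A^T(u+A^*A^T)^{-1}\,\bar q\,(u+A^*A^T)^{-1}A^*\right]y ,
\end{equation}
with $n=2$ for $\bar u,\bar d$ and $n=1$ for $Q,L$. If $\bar q$ is replaced by
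the unit matrix, the bracket is a projector $P$ of rank two. Since
$1\le\bar q\le2$,
\begin{equation}\label{one}
-\frac{n\,m_0^2}{16\pi^2}\,y^\dagger Py\le\delta m_\phi^2\le0,\qquad
|(\delta m^2_\phi)_{ij}|\le\frac{n\,s_{\max}(y)^2}{32\pi^2}\,m_0^2
\quad(i\ne j).
\end{equation}
For $Q$ and $\bar u$ this correction stands between $E^\dagger$ and $E$, so it
has the same flavor suppression as (\ref{soft}). The coupling $k$ adds a term of
order $k^\dagger k\,\D/16\pi^2$ to the masses of $T$. It vanishes on the third
generation, which has no $T$ component.

\section{}

The same matrix $E$ controls the Yukawa couplings (\ref{Y}) and the sfermion
masses (\ref{soft}). We can therefore eliminate it in favor of the fermion
masses, taken here at the scale $v$.

\begin{prop}\label{bound}
Let $\kappa=s_{\max}(y_d)/s_{\min}(y_d)$, and use the basis in which $Y_d$ is
diagonal. For all values of the couplings, the matrix (\ref{soft}) for $Q$ obeys
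(\ref{main}). Its normalized null vector $w$ obeys
\begin{equation}\label{w}
|w_i|\le\kappa\,\frac{m_i}{m_b},
\end{equation}
and its other two eigenvalues differ by at most $\kappa^2m_0^2\,m_s^2/m_b^2$. If
$\kappa m_s<m_b$, there are couplings for which the 1-2 entry saturates
(\ref{main}). The same statements hold for $\bar e$, with $y_e$ and the charged
lepton masses.
\end{prop}

\begin{proof}
Write $Y_d=\diag(Y_1,Y_2,Y_3)$ with $0<Y_1\le Y_2\le Y_3$, and let
$s_{\min},s_{\max}$ refer to $y_d$. From (\ref{Y}), $E_Q=(y_d^T)^{-1}Y_d$.
Therefore
\begin{equation}\label{mfv}
m_Q^2=m_0^2\,(1-Y_d\,\Omega\,Y_d),\qquad\Omega=(y_d^Ty_d^*)^{-1}.
\end{equation}
The eigenvalues of $\Omega$ lie between $s_{\max}^{-2}$ and $s_{\min}^{-2}$.
Subtracting the midpoint of this interval from $\Omega$ changes no off-diagonal
entry, so for $i\ne j$
\[
|\Omega_{ij}|\le\tfrac12\big(s_{\min}^{-2}-s_{\max}^{-2}\big)
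=\frac{\kappa^2-1}{2s_{\max}^2}.
\]
The largest singular value of $E_Q$ is 1, so $Y_3\le s_{\max}$. This proves
(\ref{main}).

The positive matrix $E_Q^\dagger E_Q=Y_d\Omega Y_d$ has $w$ as an eigenvector
with eigenvalue 1, so it is at least $ww^\dagger$. Its diagonal entries give
$|w_i|\le Y_i/s_{\min}\le\kappa Y_i/Y_3$. The singular value inequality for
$E_Q=(y_d^T)^{-1}Y_d$ gives $\eps_2\le\kappa Y_2/Y_3$, which bounds the
splitting.

For saturation, take $\Omega$ block diagonal with $\Omega_{33}=Y_3^{-2}$. Let
its 1-2 block have the eigenvalues $Y_3^{-2}$ and $\kappa^2Y_3^{-2}$, mixed at
$45^\circ$. Put $y_d^T=\Omega^{-1/2}$ and $E_Q=\Omega^{1/2}Y_d$. If
$\kappa m_s<m_b$, then $E_Q$ has one singular value equal to 1 and two smaller
ones. It can thus be realized as explained in Section 3, and it gives equality
in (\ref{main}). The proof for $\bar e$ is identical.
\end{proof}

With $m_d/m_b=10^{-3}$, $m_s/m_b=0.02$ and $\kappa=5$, we obtain
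\begin{equation}\label{numbers}
\frac{|(m_Q^2)_{12}|}{m_0^2}\le2.4\times10^{-4},\qquad
|w_1w_2|\le5\times10^{-4}.
\end{equation}
These are of the size of $|V_{td}V_{ts}|$, as in minimal flavor violation,
although no non-abelian symmetry has been imposed. In the up sector the angles
which diagonalize $Y_u$ are $O(\eps_i/\eps_j)$ for $i<j$ and generic $y_u$. The
off-diagonal masses there are accordingly $O(\eps_i\eps_jm_0^2)$.

To see that $\kappa=5$ is compatible with the data, take
\begin{equation}\label{fit}
E_Q=\diag(0.005,\,0.03,\,1),\quad E_u=\diag(0.002,\,0.1,\,1),\quad
E_e=\diag(0.001,\,0.06,\,1).
\end{equation}
All six small entries are within a factor 2.5 of $\eps^2$ or $\eps$, for
$\eps=0.05$. We insert the observed Yukawa matrices in (\ref{Y}), with
$Y_u=V_{CKM}^T\diag(m_u,m_c,m_t)Y_t/m_t$, and solve for the couplings. For
$m_u/m_t=7\times10^{-6}$ and $m_c/m_t=3.5\times10^{-3}$, the result is
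\begin{equation}\label{yfit}
\frac{y_d}{Y_b}\simeq\diag(0.2,\,0.67,\,1),\quad
\frac{y_e}{Y_\tau}\simeq\diag(0.3,\,1,\,1),\quad
\frac{|(y_u)_{ij}|}{Y_t}\simeq
\begin{pmatrix}0.7&1.6&1.7\\0.03&1.1&1.4\\0.00&0.00&1\end{pmatrix}.
\end{equation}
The CKM matrix, including its phase, is reproduced by construction. Below we use
the bounds (\ref{numbers}), and not the accidental alignment of this example.

It remains to explain how the model escapes the usual relation between D-term
masses and FN exponents \cite{DPS}. That relation has the following form for an
arbitrary vector-like sector.

\begin{prop}\label{orbit}
Let ten-plets with charge matrix $q$ mix with anti-ten-plets through a
holomorphic, gauge covariant mass matrix $\M(\phi)$, where the $\phi_i$ have no
F-terms. Let $\bar d$ and $H_d$ be neutral and unmixed, and let the down Yukawa
eigenvalues $Y_j$ be distinct and nonzero. Then, in the down mass basis,
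\begin{equation}\label{deriv}
(m_Q^2)_{jj}=-\D\,\frac{d}{dt}\ln Y_j\big(e^{q_it}\phi_i\big)\Big|_{t=0}.
\end{equation}
\end{prop}

\begin{proof}
Let $B$ be an orthonormal basis of $\ker\M$ at $t=0$. As in Proposition
\ref{light}, $m_Q^2=\D B^\dagger qB$. By covariance, $e^{tq}B$ spans the kernel
at nonzero $t$. Only the neutral components couple to $H_d\bar d$, so the Yukawa
matrix in this basis is independent of $t$. The Gram matrix of the basis is
$1+2tB^\dagger qB+O(t^2)$. Restoring canonical normalization multiplies $Y_j$ by
$1-t(B^\dagger qB)_{jj}+O(t^2)$.
\end{proof}

With one flavon, changing the small parameter is the same as changing $t$. A
hierarchy $m_d/m_s\propto\eps^p$ then forces a splitting of size $p\D$, whatever
the vector-like sector. Within this class, two flavons are therefore necessary.
In our model, changing $t$ scales $N_2$ like $N_1^2$ and leaves $m_d/m_s$ fixed
at leading order. Changing $\xi$ instead keeps $|N_1/N_2|=\sqrt2$, and so
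changes $m_d/m_s$. The gauge invariant $N_1^2/N_2$ is a modulus when
$\lambda'=0$. It is the SUSY breaking term that fixes its size, and with it the
hierarchy between the first two generations.

\section{}

We now estimate a spectrum by hand from the formulas above. Take
\begin{gather*}
v=10^{10}\GeV,\quad\mu_1=\mu_2=0.07v,\quad\mu_\Phi=0.05v,\\
\lambda'=0.18,\quad h'=h_1=1,\quad h_2=9\times10^{-4}.
\end{gather*}
Equations (\ref{m0}) and (\ref{gaugino}) give $m_0\simeq30\TeV$,
$\Lambda\simeq1200\TeV$ and $M_\Phi\simeq10^7\GeV$. We choose $\tan\beta=10$, so
that $s_{\max}(y_d)\approx s_{\max}(y_e)\approx0.1$. Table \ref{spectrum} shows
the masses at the messenger scale, for $\alpha_{1,2,3}=1/48,\ 1/31,\ 1/17$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Names & generations 1, 2 & generation 3\\
\hline\hline
$\tilde Q$ & 31.6 & 9.9\\
$\tilde u_R$ & 31.4 & 9.3\\
$\tilde e_R$ & 30.1 & 2.2\\
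$\tilde d_R$ & 9.2 & 9.2\\
$\tilde L$ & 3.9 & 3.9\\
\hline
$M_1,\ M_2,\ M_3$ & \multicolumn{2}{c|}{2.0,\ \ 3.1,\ \ 5.6}\\
\hline
\end{tabular}
\caption{Soft masses in TeV from (\ref{soft}), (\ref{gaugino}) and (\ref{two}),
before the corrections discussed in the text.\label{spectrum}}
\end{table}

Several corrections must be checked.
\begin{itemize}
\item The heavy sfermions lower the light squared masses through the two-loop
term $24m_0^2\sum_aC_a(\alpha_a/4\pi)^2$ in their running \cite{AM}. Relative to
(\ref{two}) this is about $12(m_0/\Lambda)^2\ln(v/m_0)\approx0.1$.
\item The threshold (\ref{one}) is largest for $\tilde t_R$. With (\ref{yfit})
and $Y_t\approx0.7$, it removes at most $27\TeV^2$ from $86\TeV^2$.
\item Messenger loops displace $N'$ against its tree-level squared mass, which
is at least $3\D$. The relative change of $M_\Phi$ is of order
$5|h'\mu_\Phi/h_1N_1|^2(\Lambda/4\pi m_0)^2\approx0.06$.
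\item SU(5) breaking in the couplings induces a hypercharge D-term of either
sign, of order $(\alpha_1/4\pi)m_0^2\approx1.5\TeV^2$. It matters only for
$\tilde\tau_R$, whose squared mass is $4.8\TeV^2$. We assume that it does not
make this state tachyonic.
\end{itemize}
Stops near 10 TeV are in the range needed for a 125 GeV Higgs boson with small
stop mixing \cite{higgs}. We have not computed the Higgs mass. The overall scale
can be adjusted through $\lambda'$.

The strongest flavor constraint comes from $\eps_K$, through the operator
$(\bar s_Rd_L)(\bar s_Ld_R)$. The imaginary part of its coefficient must be below
about $10^{-11}\TeV^{-2}$ \cite{INP}. For a common mass $\tilde m$ of the gluino
and the light squarks, the gluino box \cite{box} gives the coefficient
\begin{equation}
|C_4|\simeq\frac{2\alpha_s^2}{9\tilde m^2}\,|w_1w_2|\,|\delta_{RR}|,\qquad
\delta_{RR}=\frac{(\delta m_{\bar d}^2)_{12}}{\tilde m^2}.
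\end{equation}
Equation (\ref{one}) gives $|\delta_{RR}|\lesssim7\times10^{-4}$. With
(\ref{numbers}), $\alpha_s=0.075$ and $\tilde m=9.2\TeV$, we find
$|C_4|\lesssim5\times10^{-12}\TeV^{-2}$. This assumes that both bounds are
saturated, and it decreases as $\tan^2\beta$ for smaller $\tan\beta$. The
coupling $k$ contributes about $|k_1k_2|/32\pi^2\lesssim2\times10^{-3}$ to
$(m_Q^2)_{12}/m_0^2$. Since it acts only on the heavy squarks, its effect on
$C_4$ is smaller than the value above. Thus even the worst case, with a maximal
phase, does not exceed the order of the limit. The heavy squarks are at 30 TeV,
compared with the $O(1000)$ TeV of \cite{DGPZ} for a single U(1).

For the left-handed sleptons, (\ref{one}) gives a 1-2 mass insertion
$|\delta|\lesssim2\times10^{-3}$. The usual estimate
$\mathrm{BR}(\mu\to e\gamma)\sim\alpha^3|\delta|^2\tan^2\beta/(G_F^2m_{\tilde L}^4)$
is then a few times $10^{-15}$, below the limit $1.5\times10^{-13}$ \cite{MEG}.

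\section{}

We have constructed a model in which one anomaly-free U(1) generates the
three-generation fermion hierarchy and mediates SUSY breaking at tree level,
while leaving the first two sfermion generations degenerate. The flavon VEVs and
the F-term, which were assumed in \cite{ZZ}, follow here from a generic
renormalizable superpotential. The ten percent flavor violation of that model is
replaced at tree level by the sharp bound (\ref{main}). The 1-2 hierarchy, left
open in \cite{HM}, is obtained without the non-abelian group of \cite{DGPZ}.

Some questions remain. Proposition \ref{vac} gives the global minimum in the
singlet sector, and does not exclude deeper minima with messenger or sfermion
VEVs. A constant $\xi$ cannot be coupled to supergravity without further
structure \cite{KS}. The Higgs parameters $\mu_H$ and $B\mu_H$ are inputs, as
are the flavor-blind small numbers $h_2$ and the overall size of $y_{d,e}$. The
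phase of $N_1^2/N_2$ is lifted only by loops, and we have not studied the
cosmology of this light multiplet or of the messengers. Finally, Section 5
contains estimates, and a precise spectrum would need a full renormalization
group analysis.

\end{document}
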